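\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Inverse scattering without exponential decay]{Inverse scattering on an interval of frequencies without exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_1\neq V_2$ be bounded real potentials on $\rr^n$, $n\geq 2$, which are $O(|x|^{-\rho})$ for some $\rho>2$. We show that the scattering matrices of $\Delta+cV_1$ and $\Delta+cV_2$ can agree on a given interval of frequencies for only finitely many coupling constants $c$. The interval may be arbitrarily short and arbitrarily low, and small scattering angles suffice. The statement fails in the Born approximation of every finite order, and it fails for complex potentials. For rapidly decreasing potentials on a surface with Euclidean ends, of any genus and with any number of ends, we show that the exceptional coupling constants form a discrete set.
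\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of a potential with only polynomial decay from scattering at bounded frequencies. Let $\Delta$ be the nonnegative Laplacian and let $S_V(\la)$ be the scattering matrix of $\Delta+V$ at frequency $\la>0$.

One frequency is enough if $V$ decays very fast. For compactly supported potentials this follows from Sylvester-Uhlmann \cite{SU} when $n\geq 3$ and from Bukhgeim \cite{Bu} when $n=2$; see \cite{CW,Fe} for planar $L^p$ potentials, $p>1$. Novikov \cite{No} treated exponential decay in dimension three, see also \cite{ER,UV}. Guillarmou-Salo-Tzou \cite{GST}, whose work is our starting point, treated potentials in $\rr^2$ which decay faster than every Gaussian. They also obtained uniqueness on surfaces with sufficiently many Euclidean ends in relation to the genus. Some strong decay is necessary: Grinevich-Novikov \cite{GN} constructed nonzero real Schwartz potentials in $\rr^2$ which are transparent at a given frequency.

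It is then natural to ask whether an \emph{interval} $I$ of frequencies restores uniqueness. Henkin-Novikov \cite{HN} showed that these data determine the Fourier transform $\hat V$ in the ball of radius $2\sup I$, and it is proved in \cite{GN} that no nonzero real potential with sufficient power decay is transparent on an interval. In dimension $n\geq3$ one can also recover the asymptotic expansion of a classical symbol at infinity \cite{JS,WY}, and distinguish potentials which agree outside a ball \cite{We}. For recent stability estimates from several frequencies, see \cite{QXZ}. We know of no published uniqueness theorem which applies to all Schwartz potentials and uses only bounded frequencies.

The obstruction is the diffraction limit. To first order in $V$, scattering at frequency $\la$ depends only on $\hat V(\xi)$ for $|\xi|\leq 2\la$. Exponential decay overcomes this by making $\hat V$ analytic. In the Schwartz class the linearized problem at $V=0$ has an infinite dimensional kernel, and any information on the rest of $\hat V$ has to come from multiple scattering.

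We show that multiple scattering does contain this information. For every pair of potentials, the question has a positive answer for all but finitely many values of the coupling constant.

\begin{theorem}\label{mainth}
Let $n\geq 2$ and $\rho>2$, and let $V_1,V_2\in\cjg x\cjd^{-\rho}L^\infty(\rr^n)$ be real valued. Let $I\subset(0,\infty)$ be a nonempty open interval. If there are infinitely many $c\in\rr$ such that
\[S_{cV_1}(\la)=S_{cV_2}(\la)\quad\textrm{for all }\la\in I,\]
then $V_1=V_2$. It is enough that the kernels of these operators agree in $\{(\theta,\omega);\,|\theta-\omega|<\eps\}$ for some fixed $\eps>0$.
\end{theorem}

No smallness, sign or regularity is assumed. On surfaces, no relation between the genus and the number of ends is needed.

\begin{theorem}\label{surfaces}
Let $(M,g_0)$ be a connected Riemann surface which, outside a compact set, consists of finitely many ends isometric to $\{x\in\rr^2;\,|x|>1\}$. Let $V_1,V_2\in C^{1,\alpha}_{\rm loc}(M)$, $\alpha>0$, be real valued and $O(|x|^{-k})$ in the ends for every $k$. If $S_{cV_1}(\la)=S_{cV_2}(\la)$ for all $\la$ in a nonempty open interval and all $c$ in a set with an accumulation point in $\rr$, then $V_1=V_2$.
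\end{theorem}

Varying $c$ amounts to varying the mass of the scattered particle. There are also problems in which $c$ varies by itself. Consider the Helmholtz equation $\Delta U=k^2(1+q(x_1,x_2))U$ in $\rr^3$, for a medium independent of $x_3$. Waves which meet the $x_3$-axis at an angle $\vartheta\in(0,\pi/2)$ have the form $e^{ikx_3\cos\vartheta}\psi(x_1,x_2)$, and their scattering matrix is $S_{-k^2q}(k\sin\vartheta)$. The map $(k,\vartheta)\mapsto(-k^2,k\sin\vartheta)$ is open, so Theorem \ref{mainth} gives the

\begin{coro}
A real contrast $q\in\cjg x\cjd^{-\rho}L^\infty(\rr^2)$, $\rho>2$, is determined by these scattering data for $k$ and $\vartheta$ in any nonempty open intervals.
\end{coro}

Our results use more data than those of \cite{GST}, and they do not settle the question above for one prescribed coupling constant. The exceptional set in Theorem \ref{mainth} depends on the pair $(V_1,V_2)$, and we do not know whether it can contain a point other than $0$.

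Analyticity in a parameter is a familiar way to obtain generic uniqueness when the Born approximation is injective, see for instance \cite{St}, and inverse problems in the coupling constant are classical for radial equations \cite{CS}. Here the Born approximation is not injective at any finite order, so we need a different argument. As in \cite{HN}, we use Faddeev's generalized amplitude \cite{Fa} to continue the data from $I$ to high frequencies, at small momentum transfer. We then look at the regime in which $c$ is comparable to the frequency. There the scattering is governed by the eikonal factor $e^{-zw}$ of \cite{Gl}, where $w$ is the X-ray transform of $V$ in a fixed direction. Counting zeros in $z$ shows that $N$ nonzero coupling constants determine the Fourier transforms of $w,w^2,\dots,w^N$ near the origin. None of these need be analytic. But $w$ is real and tends to zero at infinity, so its powers approximate functions $\Phi(w)$ which have \emph{compact support}, and these are determined by their low frequencies. This last step takes the place of exponential decay.

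Section \ref{sec_green} contains the estimates for Faddeev's Green operator. In Section \ref{sec_cgo} we compute the eikonal limit of the associated complex geometric optics solutions, and in Section \ref{sec_scattering} we relate them to the scattering matrix. Both theorems are proved in Section \ref{sec_identify}. The appendix shows that reality of the potentials and Born terms of arbitrarily high order are both needed.

\section{Green operators with complex momentum}\label{sec_green}

Write $L^2_\delta=\cjg x\cjd^{-\delta}L^2$ and $\cjg f,u\cjd=\int f\bar u$. The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. We fix
\[\delta=\rho/2,\qquad 1/2<\nu<\rho/4,\qquad\textrm{so that}\quad 2\nu<\delta<\rho-1.\]
Multiplication by $V\in\cjg x\cjd^{-\rho}L^\infty$ maps $L^2_{-\delta}$ to $L^2_\delta$. We also fix $r>0$ and a unit vector $\gamma$, and use orthonormal coordinates $x=(t,y)\in\rr\times\rr^{n-1}$ with $t=x\cdot\gamma$. The variable dual to $y$ is $\eta$. Recall the trace inequality
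\begin{equation}\label{trace}
\sup_{p>0}\int_{|\eta|=p}|\hat\phi|^2\,d\sigma\leq C\|\phi\|^2_{L^2_\nu(\rr^{n-1})},
\end{equation}
which follows from the one dimensional Sobolev inequality on writing the sphere as a union of graphs over the coordinate hyperplanes. For $n=2$ the sphere consists of two points.

Let $Q=\{\Re s>0,\ \Im s>0\}$ and $Q'=Q\cup(0,\infty)$. For $s\in Q'$, let $\kappa=(s^2+r^2-|\eta|^2)^{1/2}$ be the root in the closed first quadrant, and set
\begin{equation}\label{defg}
g_s(t,\eta)=\frac{i}{2\kappa}\,e^{-ist}\big(e^{i\kappa|t|}-\one_{\{|\eta|<r\}}\,e^{i\kappa t}\big).
\end{equation}
The function $\Im\kappa$ is nondecreasing in $|\eta|$ and equals $\Im s$ at $|\eta|=r$. If $|\eta|\geq r$, the exponential in \eqref{defg} therefore has modulus at most $1$. If $|\eta|<r$, then $g_s=0$ for $t\geq0$ and $|e^{-ist\pm i\kappa t}|\leq1$ for $t<0$. Hence
\begin{equation}\label{boundg}
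|g_s(t,\eta)|\leq|\kappa|^{-1}.
\end{equation}
Faddeev's Green operator $G_s$ is defined, with $\hat f$ the Fourier transform in $y$, by
\begin{equation}\label{defG}
\cjg G_sf,f'\cjd=(2\pi)^{1-n}\iiint g_s(t-t',\eta)\,\hat f(t',\eta)\,\overline{\hat f'(t,\eta)}\,d\eta\,dt'\,dt.
\end{equation}
It is a right inverse of $e^{-ist}(\Delta-s^2-r^2)e^{ist}$. The next lemma is of a standard kind, and we include a short proof.

\begin{lemma}\label{compact}
The operator $G_s:L^2_\delta\to L^2_{-\delta}$ is compact, norm continuous in $s\in Q'$ and holomorphic in $s\in Q$.
\end{lemma}
\begin{proof}
Put $\|f\|_*=\int\|f(t,\cdot)\|_{L^2_\nu}\,dt$. By Cauchy-Schwarz, $\|f\|_*\leq C\|f\|_{L^2_{2\nu}}$. Fix $s_0\in Q'$, let $|s-s_0|\leq1$, and let $\eps>0$ be small. By \eqref{boundg} and Plancherel, the region $|\eta|>1/\eps$ contributes at most $C\eps\|f\|_*\|f'\|_*$ to \eqref{defG}. If $s_0$ is real, let $p_0=(s_0^2+r^2)^{1/2}$. We have
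\[\sup_{b\in\rr}\int_{|p-p_0|<\eps}|p^2-b|^{-1/2}\,dp\leq C\eps^{1/2},\]
so by \eqref{trace} the shell $||\eta|-p_0|<\eps$ contributes at most $C\eps^{1/2}\|f\|_*\|f'\|_*$.

On the remaining bounded set of $\eta$, $|\kappa|$ is bounded below once $s$ is close enough to $s_0$. This part of $G_s$ is convolution with a uniformly bounded function which is pointwise continuous in $s$. Cutting it off to $|x|<R$ on both sides changes it by at most $C_\eps R^{2\nu-\delta}$ in norm, and gives a continuous family of Hilbert-Schmidt operators. This proves compactness and continuity at $s_0$. In $Q$ we have $|\kappa|^2\geq\Im(s^2)>0$, so \eqref{defG} is holomorphic there.
\end{proof}

Let $Xf(y)=\int_\rr f(t,y)\,dt$ be the X-ray transform in the direction $\gamma$, and let $P_r$ be the Fourier multiplier $\one_{\{|\eta|<r\}}$ on $L^2(\rr^{n-1})$. Let $\ell$ be the ray $e^{i\pi/4}(0,\infty)$.

\begin{lemma}\label{limitG}
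For $s\in\ell$ the operators $\Gamma_s:=-2isG_s:L^2_\delta\to L^2_{-\delta}$ are uniformly bounded. As $s\to\infty$ on $\ell$ they converge strongly to
\[\Gamma f(t,y)=\int_{-\infty}^tf(t',y)\,dt'-(P_rXf)(y).\]
\end{lemma}
\begin{proof}
On $\ell$ we have $|\kappa|^2\geq\Im(s^2)=|s|^2$, so $|2sg_s|\leq2$. Thus $\Gamma_s$ has norm at most $2$ from $L^1_tL^2_y\supset L^2_\delta$ to $L^\infty_tL^2_y\subset L^2_{-\delta}$. For fixed $\eta$ we have $\kappa-s\to0$, and $e^{-i(s+\kappa)t}\to0$ if $t<0$. Therefore
\[-2is\,g_s(t,\eta)\to\one_{\{t>0\}}-\one_{\{|\eta|<r\}}\qquad(t\neq0).\]
Dominated convergence in $\eta$ and then in $t'$ gives $\|(\Gamma_s-\Gamma)f(t,\cdot)\|_{L^2}\to0$ for each $t$. These norms are bounded uniformly in $t$ and $s$, and $\cjg t\cjd^{-\delta}\in L^2(\rr)$, which gives the claim.
\end{proof}

\section{Complex geometric optics at large coupling}\label{sec_cgo}

Let $\mc H_r$ be the space of functions $u(y)=\int_{|\eta|=r}e^{i\eta\cdot y}\phi(\eta)\,d\sigma$ with $\phi$ smooth. By \eqref{trace} and duality, $\mc H_r\subset L^2_{-\nu}(\rr^{n-1})$. Any element of $L^2_{-\nu}(\rr^{n-1})$, viewed as a function on $\rr^n$ independent of $t$, belongs to $L^2_{-2\nu}(\rr^n)\subset L^2_{-\delta}(\rr^n)$.

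Let $V\in\cjg x\cjd^{-\rho}L^\infty$ and $u,v\in\mc H_r$. If $1+cG_sV$ is invertible on $L^2_{-\delta}$, then $e^{ist}(1+cG_sV)^{-1}u$ is a complex geometric optics solution of $(\Delta+cV-s^2-r^2)\psi=0$. Its generalized amplitude, divided by $c$, is
\[h_V(s,c)=\cjg V(1+cG_sV)^{-1}u,v\cjd.\]
By Lemma \ref{limitG} there is $z_0>0$ such that the series
\[F_V(s,z)=\cjg V(1+z\Gamma_sV)^{-1}u,v\cjd=\sum_{m\geq0}(-z)^m\cjg V(\Gamma_sV)^mu,v\cjd\]
is dominated by a fixed convergent geometric series for $|z|\leq z_0$ and $s\in\ell$. For fixed $c$ and large $s\in\ell$, the operator $1+cG_sV$ is thus invertible and
\begin{equation}\label{hF}
h_V(s,c)=F_V\big(s,ic/(2s)\big).
\end{equation}
Put $w=XV$, so that $|w|\leq C\cjg y\cjd^{1-\rho}\leq C\cjg y\cjd^{-2\nu}$, and
\[q_z=\frac{1-e^{-zw}}{z}=\sum_{m\geq1}\frac{(-z)^{m-1}}{m!}\,w^m.\]
Multiplication by $q_z$ maps $L^2_{-\nu}(\rr^{n-1})$ to $L^2_\nu(\rr^{n-1})$.

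\begin{lemma}\label{eikonal}
As $s\to\infty$ on $\ell$, $F_V(s,z)$ converges, uniformly for $z$ near $0$, to
\begin{equation}\label{Finfty}
F_V(z)=\sum_{j\geq0}z^j\cjg q_z(P_rq_z)^ju,v\cjd_{\rr^{n-1}}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{limitG} the series for $F_V(s,z)$ converges term by term. Its limit is $\cjg V\mu,v\cjd$, where $\mu\in L^2_{-\delta}$ is the unique solution of $\mu+z\Gamma V\mu=u$. For small $z$, let $b=(1-zP_rq_z)^{-1}u\in L^2_{-\nu}(\rr^{n-1})$. We claim that
\[\mu(t,y)=\exp\Big(-z\int_{-\infty}^tV(t',y)\,dt'\Big)\,b(y).\]
Indeed, this function satisfies $z\int_{-\infty}^tV\mu\,dt'=b-\mu$ and $X(V\mu)=q_zb$, so that $\mu+z\Gamma V\mu=b-zP_rq_zb=u$. Finally $\cjg V\mu,v\cjd=\cjg q_zb,v\cjd_{\rr^{n-1}}$, which is \eqref{Finfty}.
\end{proof}

The projections in \eqref{Finfty} can be removed one order at a time. Let $B_R$ be the open ball in $\rr^{n-1}$ with center $0$ and radius $R$.

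\begin{prop}\label{powers}
Let $w_j=XV_j$ and $r_0>0$. Suppose that $F_{V_1}(z)-F_{V_2}(z)=O(z^N)$ for all $r\in(0,r_0)$ and all $u,v\in\mc H_r$. Then for $1\leq m\leq N$ the spectrum of $d_m:=w_1^m-w_2^m$ does not meet $B_{2r_0}$.
\end{prop}
\begin{proof}
We argue by induction on $m$, and assume the claim for $1\leq k<m$. Let $r<r_0$, and let $a,b\in L^2_{-\nu}(\rr^{n-1})$ have spectrum in $\overline{B_r}$. Then $a\bar b\in\cjg y\cjd^{2\nu}L^1$ has spectrum in $\overline{B_{2r}}$. Thus $a\bar b=\zeta*(a\bar b)$ for an even function $\zeta$ with $\hat\zeta\in C_0^\infty(B_{2r_0})$. Since $\zeta*d_k=0$, Fubini's theorem gives
\begin{equation}\label{lowerorder}
\cjg d_ka,b\cjd=0,\quad\textrm{and in particular}\quad P_r(d_ka)=0,\qquad1\leq k<m.
\end{equation}
The coefficient of $z^{m-1}$ in \eqref{Finfty} is the sum of $\frac{(-1)^{m-1}}{m!}\cjg w^mu,v\cjd$ and a universal linear combination of the terms
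\[\cjg w^{m_0}P_rw^{m_1}\cdots P_rw^{m_j}u,v\cjd,\qquad j\geq1,\quad m_i\geq1,\quad m_0+\dots+m_j=m.\]
All the $m_i$ are less than $m$. Applying \eqref{lowerorder} successively from the right, we see that each of these terms is the same for $w_1$ and $w_2$. The hypothesis therefore gives
\begin{equation}\label{top}
\cjg d_mu,v\cjd=0\qquad\textrm{for all }u,v\in\mc H_r,\ r<r_0.
\end{equation}

If $n=2$, then $d_m\in L^1(\rr)$, and the choice $u=\bar v=e^{\pm iry}$ gives $\hat d_m(\mp2r)=0$, as required.

If $n\geq3$, let $u_0\in\mc H_r$ be the real radial function with density $\phi=1$. Taking for $u=v$ the translates of $u_0$ in \eqref{top}, we get $d_m*u_0^2=0$. In $B_{2r}\setminus\{0\}$ the Fourier transform of $u_0^2$ is a positive multiple of $|\eta|^{-1}(4r^2-|\eta|^2)^{(n-4)/2}$, which is smooth and has no zeros. Any $\zeta$ with $\hat\zeta\in C_0^\infty(B_{2r}\setminus\{0\})$ is thus the convolution of $u_0^2$ with a Schwartz function, and so $d_m*\zeta=0$. Consequently, if $\hat\zeta\in C_0^\infty(B_{2r})$, then $d_m*\zeta$ has spectrum in $\{0\}$ and is a polynomial. It tends to zero at infinity, so it vanishes. We conclude by letting $r\to r_0$.
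\end{proof}

\section{Scattering on an interval of frequencies}\label{sec_scattering}

We recall some standard facts \cite{Ag,Ya}. For $\la>0$, the outgoing resolvent $R_0(\la)=(\Delta-\la^2-i0)^{-1}$ maps $L^2_\delta$ to $L^2_{-\delta}$, and
\[E\phi(x)=\int_{S^{n-1}}e^{i\la\omega\cdot x}\phi(\omega)\,d\omega\]
defines a bounded operator from $L^2(S^{n-1})$ to $L^2_{-\delta}$. For real $V\in\cjg x\cjd^{-\rho}L^\infty$, the operator $1+R_0(\la)V$ is invertible on $L^2_{-\delta}$ and
\begin{equation}\label{defS}
S_V(\la)=1-i\beta E^*V(1+R_0(\la)V)^{-1}E,\qquad\beta=\tfrac12(2\pi)^{1-n}\la^{n-2}.
\end{equation}
This normalization has $S_0=1$. It differs from that of \cite{GST} by fixed unitary factors and the convention for outgoing waves.

For real $s>0$, put $\la=(s^2+r^2)^{1/2}$ and consider the spherical cap
\[\Omega=\{\omega\in S^{n-1};\ \omega\cdot\gamma>s/\la\},\]
which has diameter $2r/\la$. The kernel of $R_0(\la)$, Fourier transformed in $y$, is $\frac{i}{2\kappa}e^{i\kappa|t|}$. In the second term of \eqref{defg} we substitute $\la\omega=(\kappa,\eta)$, for which $d\eta/\kappa=\la^{n-2}d\omega$. This gives Faddeev's identity
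\begin{equation}\label{faddeev}
e^{ist}G_se^{-ist}=R_0(\la)-Z,\qquad Z=i\beta E\one_\Omega E^*.
\end{equation}

\begin{lemma}\label{realaxis}
Let $s>0$ and $c\in\rr\setminus\{0\}$. Suppose that $\one_\Omega(S_{cV_1}(\la)-S_{cV_2}(\la))\one_\Omega=0$ and that both operators $1+cG_sV_j$ are invertible. Then $h_{V_1}(s,c)=h_{V_2}(s,c)$ for all $u,v\in\mc H_r$.
\end{lemma}
\begin{proof}
Let $\mc W$ be the closure of $E(L^2(\Omega))$ in $L^2_{-\delta}$. We first check that $e^{ist}\mc H_r\subset\mc W$. The functions $e^{it\sqrt{\la^2-p^2}}u(py/r)$, $r/2\leq p<r$, are bounded in $L^2_{-2\nu}$ and converge locally uniformly to $e^{ist}u$ as $p\to r$. Hence they converge in $L^2_{-\delta}$, and their averages over intervals $(r-\eps,r)$ lie in $E(L^2(\Omega))$.

By \eqref{defS} and continuity,
\begin{equation}\label{sameform}
\cjg V_1(1+cR_0V_1)^{-1}U,U'\cjd=\cjg V_2(1+cR_0V_2)^{-1}U,U'\cjd,\qquad U,U'\in\mc W.
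\end{equation}
Let $\psi_j=e^{ist}(1+cG_sV_j)^{-1}u$. By \eqref{faddeev}, it is the unique solution in $L^2_{-\delta}$ of
\[(1+cR_0V_j)\psi_j=e^{ist}u+cZV_j\psi_j.\]
Let $U\in\mc W$ be the right hand side for $j=1$, and put $\psi=(1+cR_0V_2)^{-1}U$. By \eqref{sameform}, $V_1\psi_1-V_2\psi$ annihilates $\mc W$. Thus $ZV_2\psi=ZV_1\psi_1$, so $\psi$ solves the equation for $j=2$, and $\psi=\psi_2$. Pairing $V_1\psi_1-V_2\psi_2$ with $e^{ist}v\in\mc W$ ends the proof.
\end{proof}

\begin{prop}\label{continuation}
Let $c\in\rr\setminus\{0\}$, and suppose that $\one_\Omega(S_{cV_1}(\la)-S_{cV_2}(\la))\one_\Omega=0$ for all $s$ in a nonempty open interval $J\subset(0,\infty)$. Then $h_{V_1}(s,c)=h_{V_2}(s,c)$ for all $u,v\in\mc H_r$ and all large $s\in\ell$.
\end{prop}
\begin{proof}
The operators $1+cG_sV_j$ are invertible for large $s\in\ell$. By Lemma \ref{compact} and the analytic Fredholm theorem, both are invertible in $Q\setminus\mc E$ for a discrete closed subset $\mc E$ of $Q$.

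For $s$ near a point of $J$, write $cG_sV_j=K_j+K_j'(s)$, where $K_j$ is a fixed operator of finite rank and $\|K_j'(s)\|<1$. Then $1+cG_sV_j$ is invertible exactly when
\[D_j(s)=\det\big(1+(1+K_j'(s))^{-1}K_j\big)\neq0.\]
In a half disc, $D_1D_2$ is holomorphic, continuous up to the real axis and not identically zero. By Schwarz reflection it cannot vanish on a real interval. So both operators are invertible on some subinterval of $J$. The function $h_{V_1}(\cdot,c)-h_{V_2}(\cdot,c)$ is continuous up to this subinterval and vanishes on it, by Lemma \ref{realaxis}. By reflection again, it vanishes on the connected set $Q\setminus\mc E$.
\end{proof}

\section{Identifying the potential}\label{sec_identify}

\subsection{The case of $\rr^n$}
Each nonzero coupling constant yields one more power of the X-ray transform.

\begin{prop}\label{counting}
Let $V_1,V_2,I$ be as in Theorem \ref{mainth}, and let $0<\eps\leq2$ and $\la_0\in I$. Suppose that for $N$ distinct nonzero real numbers $c=c_1,\dots,c_N$ and all $\la\in I$, the kernels of $S_{cV_1}(\la)$ and $S_{cV_2}(\la)$ agree in $\{|\theta-\omega|<\eps\}$. Then for every direction $\gamma$ and $1\leq m\leq N$, the spectrum of $(XV_1)^m-(XV_2)^m$ does not meet $B_{\eps\la_0}$.
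\end{prop}
\begin{proof}
Let $r<r_0:=\eps\la_0/2$ and $u,v\in\mc H_r$. If $\la\in I$ and $\la>\la_0$, then $\la>r$ and the cap $\Omega$ has diameter less than $\eps$. So Proposition \ref{continuation} applies to each $c_k$. By \eqref{hF}, for large $s\in\ell$ the holomorphic function
\[z\mapsto F_{V_1}(s,z)-F_{V_2}(s,z)\]
vanishes at the $N$ distinct points $ic_k/(2s)$. These points tend to $0$ as $s\to\infty$. By Lemma \ref{eikonal} and Hurwitz's theorem, the limit $F_{V_1}(z)-F_{V_2}(z)$ is either identically zero or has a zero of order at least $N$ at the origin. Now apply Proposition \ref{powers}.
\end{proof}

For $N=1$ and $\eps=2$ this is the theorem of Henkin-Novikov quoted in the introduction.

\begin{proof}[Proof of Theorem \ref{mainth}]
Fix $\gamma$ and let $w_j=XV_j$. These functions are real and bounded, and tend to zero at infinity. By Proposition \ref{counting} there is a ball $B$ which is disjoint from the spectrum of $p(w_1)-p(w_2)$ for every polynomial $p$. Uniform convergence implies convergence as tempered distributions. By the Weierstrass theorem, $B$ is therefore disjoint from the spectrum of $\Phi(w_1)-\Phi(w_2)$ for every continuous $\Phi:\rr\to\rr$.

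Take $\Phi(\tau)=\operatorname{sgn}(\tau)\max(|\tau|-a,0)$ with $a>0$. Then $\Phi(w_1)-\Phi(w_2)$ has compact support. Its Fourier transform is entire and vanishes in $B$, so $\Phi(w_1)=\Phi(w_2)$. Letting $a\to0$ gives $w_1=w_2$ almost everywhere.

This holds for every $\gamma$. If $\zeta\in C_0^\infty(\rr^n)$, the function $(V_1-V_2)*\zeta$ is continuous and $O(\cjg x\cjd^{-\rho})$, and its integral over every line is zero. Its restriction to any affine $2$-plane is integrable, and vanishes by the Fourier slice theorem. Hence $V_1=V_2$.
\end{proof}

\subsection{The case of a surface}
We now prove Theorem \ref{surfaces}. The compact part of $M$ may trap geodesics, and we have no analogue of Lemma \ref{limitG}. We therefore continue the data back to high real frequencies, and take the eikonal limit only along lines which stay in an end.

We use the standard short range scattering theory on $M$, see \cite{Me,Ya}, with $\delta>1$ fixed. For a real potential $V$ as in the theorem, the resolvent $R_V(\la):L^2_\delta(M)\to H^2_{-\delta}(M)$ is holomorphic in $\la\in Q$ and continuous in $Q'$. For $\la>0$, an outgoing solution of the homogeneous equation on $M$ is zero, and an outgoing solution in an end with zero far field vanishes in that end. The resolvent identity shows that $S_{cV}(\la)$ is real analytic in $c\in\rr$. So the hypothesis gives
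\begin{equation}\label{allc}
S_{cV_1}(\la)=S_{cV_2}(\la)\qquad\textrm{for all }c\in\rr,\ \la\in I,
\end{equation}
and we may assume that $\la_0:=\inf I>0$.

Choose one end and identify it with $\{|x|>1\}\subset\rr^2$. Let $\chi$ be smooth, equal to $1$ for $|x|\geq2$ and supported in $|x|>3/2$ in this end. Multiplication by $\chi$ carries functions from $M$ to $\rr^2$ and back. Let $U$ be a linear combination of plane waves and functions $E\phi$ of frequency $\la$. Let $\psi$ be the solution of $(\Delta_{g_0}+cV-\la^2)\psi=0$ for which $\psi-\chi U$ is outgoing, and set
\[\mc TU=-(\Delta-\la^2)(\chi\psi)\in L^2_\delta(\rr^2).\]
The block of $S_{cV}(\la)$ from this end to itself is $1+a$, where $a=-i\beta E^*\mc TE$. The kernel $a(\theta,\omega)$ is continuous in $(\theta,\omega,\la,c)$ and real analytic in $c$. We write $a_j$ when $V=V_j$.

\begin{lemma}\label{kernelbound}
For $c=0$ there is $K$ such that $|a(\theta,\omega)|\leq K\la$ for all $\la\geq\la_0$.
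\end{lemma}
\begin{proof}
By continuity we may assume that $\la$ is large. The resolvent of $\Delta_{g_0}$, cut off to a compact set, has norm at most $e^{C\la}$ by \cite{CV}. Let $e_m$ be the Fourier basis on $S^1$ and let $\mathbb D=\{|x|<3\}$. Then
\[|\cjg ae_m,e_{m'}\cjd|\leq e^{C\la}\|Ee_m\|_{H^1(\mathbb D)}\|Ee_{m'}\|_{H^1(\mathbb D)}.\]
The Bessel functions satisfy $|J_m(\tau)|\leq(\tau/2)^{|m|}/|m|!$ for $\tau>0$. If $K'$ is large, the entries with $\max(|m|,|m'|)>K'\la$ thus have absolute sum $O(1)$. The remaining block has norm at most $2$, by unitarity, and acts on trigonometric polynomials of degree at most $K'\la$. Its kernel is therefore $O(\la)$.
\end{proof}

\begin{prop}\label{allfreq}
There is $r_0>0$ such that $a_1(\theta,\omega)=a_2(\theta,\omega)$ whenever $c\in\rr$, $\la>\la_0$ and $\la|\theta-\omega|<2r_0$.
\end{prop}
\begin{proof}
We first define a generalized amplitude on $M$, for fixed real $c$. Write $V=V'+V''$, where $V''$ is the part of $V$ in the region $|x|\geq3$ of the chosen end. Define $A(\la):H^1(\mathbb D)\to L^2(\mathbb D)$ by
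\begin{equation}\label{blackbox}
\psi=\chi\phi-R_{cV'}(\la)\big([\Delta,\chi]\phi+cV'\chi\phi\big),\qquad A(\la)\phi=-[\Delta,\chi]\psi+cV'\chi\psi.
\end{equation}
For $s\in Q'$, let $\la=(s^2+r^2)^{1/2}$, $\mc G=e^{ist}G_se^{-ist}$ and $U=e^{ist+iry}$. Consider the equation
\begin{equation}\label{system}
f=(cV''+A(\la))(U-\mc Gf)+A(\la)R_0(\la)(\one_{\mathbb D}f),\qquad e^{-ist}f\in L^2_\delta(\rr^2).
\end{equation}
By interior elliptic regularity and interpolation, Lemma \ref{compact} also holds for $G_s:L^2_\delta\to H^1(\mathbb D)$. So \eqref{system}, as an equation for $e^{-ist}f$, is given by the identity plus a compact operator which is continuous in $Q'$ and holomorphic in $Q$. Where it is uniquely solvable, we put $h(s)=\cjg e^{-ist}f,e^{-iry}\cjd$.

Let $s$ be real, and let $f$ solve \eqref{system}, either with this $U$ or with $U=0$. Put $U'=U+Zf$, $f'=\one_{\mathbb D}f$ and $f''=f-f'$. By \eqref{faddeev},
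\[f''=cV''(U'-R_0f),\qquad f'=A(\la)\phi,\quad\textrm{where }\phi=U'-R_0f''.\]
For this $\phi$, formula \eqref{blackbox} defines $\psi$ on all of $M$. The function $\psi-\chi U'$ is outgoing, and
\[(\Delta_{g_0}+cV'-\la^2)\psi=-f'',\qquad-(\Delta-\la^2)(\chi\psi)=f'+f''=f.\]
Hence $\chi\psi=U'-R_0f$ and $f''=cV''\psi$. This shows that $f=\mc T(U+Zf)$.

Let $\omega_\pm=(s,\pm r)/\la$ be the endpoints of the arc $\Omega$, and put $e=-i\beta E^*f$. Then $Zf=-E\one_\Omega e$. It follows that $(1+a\one_\Omega)e=a(\cdot,\omega_+)$, with right hand side $0$ if $U=0$. Suppose that
\begin{equation}\label{smallarc}
|\Omega|\sup|a|\leq1/4.
\end{equation}
Then $U=0$ forces $e=0$ and $f=0$. So \eqref{system} is uniquely solvable, and
\begin{equation}\label{hb}
-i\beta h(s)=b(\omega_-,\omega_+),\qquad b:=(1+a\one_\Omega)^{-1}a=a(1+\one_\Omega a)^{-1}.
\end{equation}

Choose $r_0<\la_0$ with $2\pi Kr_0\leq1/4$, and fix $\la_1>\la_0$. If $|c|$ is small, Lemma \ref{kernelbound} gives $|a_j|\leq2K\la$ for $\la\in[\la_0,\la_1]$. Since $|\Omega|\leq\pi r/\la$, condition \eqref{smallarc} then holds for both potentials, for all these $\la$ and all $r<r_0$. By the analytic Fredholm theorem, the amplitudes $h_1,h_2$ are meromorphic in $Q$, and they are continuous up to the corresponding real segment. They agree on a subinterval by \eqref{allc} and \eqref{hb}. By Schwarz reflection they agree on the whole segment.

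At $\la=\la_1$ we thus have $b_1(\omega_-,\omega_+)=b_2(\omega_-,\omega_+)$. Let $m$ be the supremum of $|a_1-a_2|$ on $\{\la_1|\theta-\omega|<2r_0\}$. The identity
\[b_1-b_2=(1+a_1\one_\Omega)^{-1}(a_1-a_2)(1+\one_\Omega a_2)^{-1},\]
with the inverses expanded in Neumann series, gives
\[|(a_1-a_2)(\omega_-,\omega_+)|\leq\big((4/3)^2-1\big)m=\tfrac79m.\]
Every pair with $0<\la_1|\theta-\omega|<2r_0$ equals $(\omega_-,\omega_+)$ for some choice of coordinates $(t,y)$ and some $r<r_0$. Hence $m=0$. This proves the claim at $\la_1$ for small $c$, and analyticity extends it to all real $c$.
\end{proof}

For $H=\Delta_{g_0}+cV$, let $W_\pm$ be the strong limits of $e^{iTH}\chi e^{-iT\Delta}$ as $T\to\pm\infty$. They are isometries from $L^2(\rr^2)$ to $L^2(M)$. The operator $W_+^*W_-$ acts on Fourier transforms as $1+a$ on each circle of radius $\la$. The X-ray transform $w=XV$ is defined for $|y|>2$.

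\begin{lemma}\label{highvelocity}
Fix $\tau\in\rr$ and let $c=2\tau\la$. If $\varphi\in L^2(\rr^2)$ vanishes for $|y|\leq2$, then
\[\big\|W_-(e^{i\la t}\varphi)-W_+(e^{i\la t}e^{-i\tau w}\varphi)\big\|\to0\qquad\textrm{as }\la\to\infty.\]
\end{lemma}
\begin{proof}
We follow the high velocity method of Enss-Weder \cite{EW}. One has
\begin{equation}\label{boost}
e^{-iT\Delta}(e^{i\la t}\varphi)=e^{i\la t-i\la^2T}(e^{-iT\Delta}\varphi)(t-2\la T,y).
\end{equation}
If $\hat\varphi\in C_0^\infty(\rr^2)$ and $\la$ is large, nonstationary phase shows that $[\Delta,\chi]+cV\chi$, applied to \eqref{boost}, has $L^2$ norm at most $C\la\cjg\la T\cjd^{-2}$. Put $T_L=L/(2\la)$. Integrating over $|T|>T_L$ gives
\begin{equation}\label{cook}
\lim_{L\to\infty}\limsup_{\la\to\infty}\big\|(W_\pm-e^{\pm iT_LH}\chi e^{\mp iT_L\Delta})(e^{i\la t}\varphi)\big\|=0.
\end{equation}
The operators are uniformly bounded, so \eqref{cook} holds for all $\varphi\in L^2(\rr^2)$.

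It suffices to prove the lemma for $\varphi\in C_0^\infty(\{|y|>2\})$. Choose a real $\tilde V\in C_0^\infty(\rr^2)$ with $|V-\tilde V|\leq\eps\cjg x\cjd^{-2}$ for $|x|\geq2$. The function
\[\Psi(T,x)=e^{i\la t-i\la^2T}\varphi(t-2\la T,y)\exp\Big(-i\tau\int_{-\infty}^t\tilde V(t',y)\,dt'\Big)\]
is supported in the end and satisfies $\|(i\pl_T-H)\Psi\|\leq C_\eps+C\eps\la$. By Duhamel's formula,
\[\|e^{iT_LH}\Psi(T_L)-e^{-iT_LH}\Psi(-T_L)\|\leq C_\eps L/\la+C\eps L.\]
Now let $\la\to\infty$, then $\eps\to0$, then $L\to\infty$. The right hand side tends to zero. By \eqref{boost}, so do the norms of
\[\Psi(-T_L)-\chi e^{iT_L\Delta}(e^{i\la t}\varphi)\qquad\textrm{and}\qquad\Psi(T_L)-\chi e^{-iT_L\Delta}(e^{i\la t}e^{-i\tau w}\varphi).\]
The lemma follows from \eqref{cook}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Let $\Sigma_j(\la,\tau)=e^{-i\la t}W_+^*W_-e^{i\la t}$ be the contraction on $L^2(\rr^2)$ associated with the potential $2\tau\la V_j$. Let $\Pi$ be multiplication by $\one_{\{|y|>2\}}$. By Lemma \ref{highvelocity}, $\Sigma_j\Pi\to e^{-i\tau w_j}\Pi$ and $\Sigma_j^*\Pi\to e^{i\tau w_j}\Pi$ strongly as $\la\to\infty$. Given $\Phi\in C_0^\infty(\rr\setminus\{0\})$, write $\Phi(w)=\int e^{-i\tau w}\check\Phi(\tau)\,d\tau$. The weak integrals
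\[\int\check\Phi(\tau)\big(\Sigma_1(\la,\tau)-\Sigma_2(\la,\tau)\big)\,d\tau\]
are uniformly bounded, so they have a weak limit $D$ along a sequence $\la\to\infty$. By dominated convergence,
\[D\Pi=\Pi D=(\Phi(w_1)-\Phi(w_2))\Pi.\]
Since $\Phi(w_j)=0$ for large $|y|$, there is $R$ with $D=\one_{\{|y|<R\}}D\one_{\{|y|<R\}}$. On the other hand, Proposition \ref{allfreq} shows that $\cjg D\varphi,\varphi'\cjd=0$ if $\varphi,\varphi'$ have spectrum in the open disc of radius $r_0$.

Fix a nonzero Schwartz function $\zeta(t)$ with spectrum in $[-r_0/2,r_0/2]$. The function
\[(\eta,\eta')\mapsto\cjg D(\zeta e^{i\eta y}),\zeta e^{i\eta'y}\cjd\]
is well defined and real analytic, because $D$ has compact support in $y$. It vanishes near the origin, hence everywhere. So $\cjg D(\zeta\otimes p),\zeta\otimes p'\cjd=0$ for all $p,p'\in C_0^\infty(\rr)$, and $\Phi(w_1)=\Phi(w_2)$ for $|y|>2$. As $\Phi$ and $\gamma$ are arbitrary, $V_1-V_2$ has zero integral over every line which avoids $\{|x|\leq2\}$. By the support theorem for continuous, rapidly decreasing functions \cite{He}, $V_1=V_2$ for $|x|>2$. This holds in each end.

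It remains to treat the compact surface $M'$ bounded by the circles $|x|=3$. Choose $\la\in I$ such that $\la^2$ is not a Dirichlet eigenvalue of either operator $\Delta_{g_0}+V_j$ on $M'$. By \eqref{allc} with $c=1$, two scattering solutions with the same incoming data differ in each end by an outgoing solution with zero far field. So they have the same Cauchy data on $\pl M'$.

Their boundary values are dense in $H^{1/2}(\pl M')$. Indeed, if $\varrho\in H^{-1/2}(\pl M')$ annihilates them, the single layer potential $R_{V_1}(\la)(\varrho\,\delta_{\pl M'})$ has zero far field and vanishes outside $M'$. It then solves the homogeneous Dirichlet problem in $M'$, so it vanishes everywhere and $\varrho=0$.

The Dirichlet-to-Neumann maps of $\Delta_{g_0}+V_j-\la^2$ on $M'$ are therefore equal. Guillarmou-Tzou \cite{GT} proved that this map determines a $C^{1,\alpha}$ potential on a compact connected Riemann surface with boundary. Hence $V_1=V_2$ on $M'$.
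\end{proof}

\section{Appendix}

We give two examples. Let $I\subset[\la_0,\la_1]$ with $\la_0>0$. For small $c$, uniformly in $\la\in I$, formula \eqref{defS} gives the Born series
\[S_{cV}(\la)=1+i\beta\sum_{m\geq1}(-c)^m\mc B_m(V),\qquad\mc B_m(V)=E^*V(R_0(\la)V)^{m-1}E.\]
The operator $R_0(\la)$ does not move frequencies. So if $\hat V\in C_0^\infty$, then $\mc B_m(V)=0$ unless some sum of $m$ points of $\operatorname{supp}\hat V$ has length at most $2\la$.

\begin{lemma}
For every $N$ there are real Schwartz potentials $V_1\neq V_2$ such that $\mc B_m(V_1)=\mc B_m(V_2)$ for all $m\leq N$ and $\la\in I$.
\end{lemma}
\begin{proof}
Let $\zeta\neq0$ be real with $\hat\zeta\in C_0^\infty(\{|\xi|<1\})$, and let $|\xi_0|>2\la_1+N$. Take $V_1=-V_2=\zeta(x)\cos(\xi_0\cdot x)$. The terms of even order agree. For odd $m\leq N$, a sum of $m$ points of $\operatorname{supp}\hat V_j$ lies within distance $m$ of an odd multiple of $\xi_0$, so both terms vanish.
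\end{proof}

The second example is that of Loran-Mostafazadeh \cite{LM}.

\begin{lemma}
There is a complex Schwartz potential $V\neq0$ such that $S_{cV}(\la)=1$ for all $\la\in I$ and all small $c$.
\end{lemma}
\begin{proof}
If $\hat V\in C_0^\infty(\{\xi_1>2\la_1\})$, then every $\mc B_m(V)$ vanishes.
\end{proof}

In this example the Fourier transforms of all the powers of $XV$ vanish near the origin. What fails is the Weierstrass approximation, which needs $XV$ to be real.

\end{document}
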